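\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{The limits of hyperuniform suppression of Lifshitz tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperuniform disorder, whose power spectrum vanishes as $|k|^\alpha$ at long wavelengths, thins the Lifshitz tail that invades a band gap. The existing instanton law suggests that the tail keeps thinning as $\alpha$ grows. We determine the tail rigorously for weak Gaussian disorder of strength $w$ in $d=1,2,3$, for every $\alpha$ and for stealthy disorder, including the constant in the exponent. The existing law holds for $\alpha<\min(2,4-d)$ away from the band edge, and its energy exponent saturates beyond this value. For $\alpha>2-d/2$ a different law takes over near the edge: double scattering generates a white noise with variance of order $w^4$, which restores the energy dependence of uncorrelated disorder. For stealthy chains we find the crossover between the two laws in closed form. At fixed variance, the thinnest near-edge tail belongs to a unique spectrum, which has $\alpha=4$ and is not stealthy.
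\end{abstract}

\maketitle

A random medium is hyperuniform when its power spectrum $S(k)$ vanishes as $k\to0$~\cite{TS}, typically as $|k|^\alpha$. It is stealthy when $S$ vanishes on a whole neighborhood of the origin. Such media scatter long waves only weakly, and they are candidates for amorphous materials with clean band gaps.

Any such gap is threatened by the Lifshitz tail of states bound to rare fluctuations. Ref.~\cite{Klatt} sampled these tails numerically in photonic networks. Ref.~\cite{KGR} applied the instanton method~\cite{HL} to Gaussian hyperuniform disorder of strength $w$, and obtained for the density of states at depth $\epsilon$ in the gap
\begin{equation}
-\ln\rho\simeq C\,\epsilon^{2-(d+\alpha)/2}/w^2 .\label{old}
\end{equation}
This rests on a saddle point and a scaling argument, supported by numerics for $\alpha\le1$. It leaves open the range of validity and the band tail of stealthy disorder. Rigorous tails with sharp constants are known for white noise~\cite{HsuLabbe,Matsuda} and for positively correlated noise~\cite{Matsuda}. For independent site energies in $d=3$, Ref.~\cite{Elgart} controls the tail region to within nearly $w^4$ of the shifted band edge. We know of no such results for hyperuniform disorder.

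Here we find the tail for all $\alpha$, down to the intrinsic width of the band edge. We prove Eq.~\eqref{old} where it is true and find the laws that replace it elsewhere. The mechanism behind the new laws has precedents. A rapidly oscillating potential binds states through an attractive potential of second order~\cite{DVW,Drouot}. Double scattering produces a localization length of order $w^{-4}$ in stealthy chains~\cite{Vanoni}. The square of a rough noise can converge to a new white noise in stochastic PDEs~\cite{Hairer,GH}. Our contribution is to show when this mechanism controls the exponentially rare states in the gap, and to compute their abundance. The proofs are in the supplemental material.

\textit{Model and band edge:}
We consider the tight-binding Hamiltonian $H=-\Delta+wV$ on $\mathbb Z^d$, $d\le3$, with clean dispersion $\omega(k)=2\sum_i(1-\cos k_i)$. The potential is a centered stationary Gaussian field with
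\begin{equation}
\EE\,V_xV_y=K(x-y)=\int_kS(k)e^{ik(x-y)},\qquad\int_k\equiv\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}.
\end{equation}
The spectrum $S\ge0$ is even, bounded, continuous almost everywhere, and has positive integral. We assume either $S(k)=(S_0+o(1))|k|^\alpha$ as $k\to0$, with $S_0>0$ and $0\le\alpha\le2$, or $S(k)=O(|k|^\alpha)$ with $\alpha>2$. The second class includes stealthy disorder. Three constants will appear:
\begin{equation}
\mu=\int_k\frac S\omega,\qquad\sigma^2=2\int_k\frac{S^2}{\omega^2},\qquad M=\operatorname*{ess\,sup}_k\frac S\omega .
\end{equation}

Let $N(E)$ be the number of states per site below $E$ in the infinite system. Disorder shifts the band edge, in general by much more than its width. We therefore measure depth from $E_c(w)$, the median ground state energy of a periodic sample whose side is of order $w^{-20}$ (Sec.~\ref{sec:red}). We set $\epsilon=w^{\beta+o(1)}$, so that larger $\beta$ means closer to the edge, and define
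\begin{equation}
\gamma=\tfrac12\min(\alpha,2,4-d),\qquad\beta_\times=\frac2\gamma,\qquad
\beta_c=\begin{cases}4/(4-d-\alpha),&\alpha\le2-d/2,\\ 8/(4-d),&\alpha>2-d/2,\end{cases}
\end{equation}
with $\beta_\times=\infty$ if $\gamma=0$.

\textit{The tail at weak disorder:}
Introduce the lattice instanton action and its continuum counterpart,
\begin{equation}
I(\epsilon)=\inf_\phi\frac{(\|\nabla\phi\|_2^2+\epsilon\|\phi\|_2^2)^2}{2\,(\phi^2,K\phi^2)},\qquad
C_{d,\alpha}=\inf_{f\in H^1(\mathbb R^d)}\frac{(\|\nabla f\|_2^2+\|f\|_2^2)^2}{2\,\||\nabla|^{\alpha/2}f^2\|_2^2}.
\end{equation}
The Euler--Lagrange equation of $I$ is the nonlinear Schr\"odinger equation of Ref.~\cite{KGR}. The number $C_{d,0}$ is the white noise constant, with $C_{1,0}=8/3$. Below, $\sim$ means that the ratio tends to one.

\begin{theorem}\label{t1}
Let $w\to0$ and $\epsilon=w^{\beta+o(1)}$ with $0<\beta<\beta_c$.

(a) If $\beta<\beta_\times$, then
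\begin{equation}
-\ln N(E_c-\epsilon)\sim B_1\equiv I(\epsilon)/w^2 .
\end{equation}

(b) If $\beta>\beta_\times$, which is possible exactly when $\alpha>2-d/2$, then
\begin{equation}
-\ln N(E_c-\epsilon)\sim B_2\equiv C_{d,0}\,\frac{\epsilon^{2-d/2}}{\sigma^2w^4}.\label{B2}
\end{equation}

(c) If $\beta<2$, then $E_c=o(\epsilon)$. If $\alpha>2-d/2$, then $E_c\sim-\mu w^2$.
\end{theorem}

\begin{proposition}\label{p1}
As $\epsilon\to0$,
\begin{equation}
I(\epsilon)\sim\begin{cases}
C_{d,\alpha}\,\epsilon^{2-(d+\alpha)/2}/S_0,&\alpha<\min(2,4-d),\\
\sqrt\epsilon/M,&d=1,\ \alpha>2,\\
2\pi/[M\ln(1/\epsilon)],&d=2,\ \alpha>2,\\
I(0)>0,&d=3,\ \alpha\ge1 .
\end{cases}\label{Iasym}
\end{equation}
In all cases, including $\alpha=2$, $I(\epsilon)$ equals $\epsilon^{2-d/2-\gamma}$ up to powers of $\ln(1/\epsilon)$.
\end{proposition}

As $\beta\to\beta_c$ the action ceases to be a large power of $1/w$, so $w^{\beta_c}$ is the width of the edge and the theorem spans the tail. Wherever the action is a positive power of $\epsilon$, subtraction gives the same asymptotics for the density of states averaged over depths $[\epsilon,(1+\tau)\epsilon]$, for any fixed $\tau>0$.

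The first line of Eq.~\eqref{Iasym} proves Eq.~\eqref{old} and fixes its constant, in a range consistent with the numerics of Ref.~\cite{KGR}. Equation~\eqref{old} fails at every depth considered here once $\alpha>\min(2,4-d)$. It already fails for $\beta>4/\alpha$ once $\alpha>2-d/2$, which in three dimensions means $\alpha>1/2$. For stealthy disorder, $-\ln N$ is asymptotic to the following expressions.
\begin{center}
\begin{tabular}{c|c|c|c}
$d$&outer tail&crossover depth&inner tail\\\hline
1&$\sqrt\epsilon/(Mw^2)$&$w^2$&$8\epsilon^{3/2}/(3\sigma^2w^4)$, down to $w^{8/3}$\\
2&$2\pi/[Mw^2\ln(1/\epsilon)]$&$w^{2+o(1)}$&$C_{2,0}\,\epsilon/(\sigma^2w^4)$, down to $w^4$\\
3&$I(0)/w^2$&$w^4$&$C_{3,0}\sqrt\epsilon/(\sigma^2w^4)$, down to $w^8$
\end{tabular}
\end{center}

The following picture is a guide to the proof. A state of size $\xi=\epsilon^{-1/2}$ carries short ripples, $\psi\approx(1-wu)\phi$ with $u=(-\Delta)^{-1}V$. Its envelope $\phi$ therefore feels the extra potential $-w^2uV$. The product $uV$ is not hyperuniform: its spectrum tends to $\sigma^2$ at small wave number. Averaged over the state, it has variance $\sigma^2w^4\xi^{-d}$, against $w^2\xi^{-d-\alpha}$ for $wV$ itself, and so it wins at large $\xi$. Equation~\eqref{B2} is not the action of a single optimal potential, because it includes the entropy of the many short waves that make up $uV$.

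\textit{Crossover in one dimension:}
For strongly hyperuniform chains we can also solve the line $\beta=\beta_\times$, on which the fluctuations of $uV$ are not Gaussian. For $0\le t<1/(2M)$ let
\begin{equation}
\cL(t)=-\frac12\int_k\left[\ln\Big(1-\frac{2tS}\omega\Big)+\frac{2tS}\omega\right].
\end{equation}

\begin{theorem}\label{t2}
Let $d=1$ and $\alpha>2$, and write $a_+=\max(a,0)$. For every $z>0$,
\begin{equation}
\lim_{w\to0}\,-w\ln N(E_c-zw^2)=J(z)\equiv2\int_0^{1/(2M)}\sqrt{\big(z-\cL(t)/t\big)_+}\;dt .
\end{equation}
\end{theorem}

The limits $J\sim8z^{3/2}/(3\sigma^2)$ as $z\to0$ and $J\sim\sqrt z/M$ as $z\to\infty$ reproduce both entries in the first row of the table. For $z>2M\cL(1/2M)$ the optimal envelope develops a cusp, and a single mode of the disorder supplies a finite fraction of the binding. As an example, take $S=1$ for $|k|>k_0$ and $S=0$ otherwise. With $a=\cot(k_0/2)$, one has $\mu=a/2\pi$, $\sigma^2=(a+a^3/3)/4\pi$ and $M=(1+a^2)/4$.

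\textit{The optimal spectrum:}
In regime (b) the action depends on the disorder only through $\sigma^2$. Fix the on-site variance by $\int_kS=1$. Since $\int_k\omega^2=2d(2d+1)$, the Cauchy--Schwarz inequality $(\int_kS)^2\le\int_k(S/\omega)^2\int_k\omega^2$ gives
\begin{equation}
B_2\le d(2d+1)\,C_{d,0}\,\epsilon^{2-d/2}/w^4 ,
\end{equation}
with equality only for $S\propto\omega^2$. This spectrum has $\alpha=4$. Every stealthy spectrum of the same variance has a strictly heavier inner tail.

\textit{Discussion:}
Hyperuniformity narrows the band edge from $w^{4/(4-d)}$ to $w^{8/(4-d)}$, and this gain is exhausted at $\alpha=2-d/2$. Beyond that point the inner tail depends on the whole spectrum through $\sigma^2$, and increasing $\alpha$ can change only its constant.

Our results concern the leading logarithm of $N$ at weak disorder, and we have not computed prefactors. The constant on the line $\beta=\beta_\times$ is determined only in the setting of Theorem~\ref{t2}. For $\alpha=2$ and $d\le2$, Theorem~\ref{t1}(a) is exact, but we evaluate $I(\epsilon)$ only up to logarithms. Gaussianity is used throughout, so bounded potentials and point patterns need a separate analysis.

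\appendix
\begin{center}\textbf{\Large Supplemental material}\end{center}

\section{Reduction to a finite sample}\label{sec:red}

Functions on the lattice are real. We write
\begin{gather}
\xi=\epsilon^{-1/2},\qquad A=-\Delta+\epsilon,\qquad G=A^{-1},\qquad\kappa(k)=\sqrt{\omega(k)+\epsilon},\nonumber\\
\|f\|_{(t)}=\|A^{t/2}f\|_2,\qquad\cE(\phi)=\|\phi\|_{(1)}^2,\qquad\|f\|_K=\|K^{1/2}f\|_2 .
\end{gather}
Since $S\le C\kappa^{2\gamma}$, we have $\|f\|_K\le C\|f\|_{(\gamma)}$. The notation $a\lesssim b$ means $a\le C|\ln w|^Cb$. Set
\begin{equation}
v_1=w^2\xi^{4-d-2\gamma},\qquad v_2=w^4\xi^{4-d},\qquad v=v_1+v_2 .
\end{equation}
Up to logarithms, $v_1=1/B_1$ and $v_2=1/B_2$. The condition $\beta<\beta_c$ gives $v\le w^c$ for some $c>0$. The ratio $v_2/v_1=w^2\xi^{2\gamma}$ is a positive power of $w$ in case (a) and a negative power in case (b). Throughout, $\delta>0$ is a fixed number, sufficiently small in terms of $d,\alpha,\beta$.

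Take a partition of unity $\sum_j\chi_j^2=1$ with bounded overlap, with each $\chi_j$ supported in a box of side $L$ and $|\nabla\chi_j|\le C/L$. The IMS localization formula gives
\begin{equation}
\sum_j\|\nabla(\chi_j\phi)\|_2^2\le\|\nabla\phi\|_2^2+CL^{-2}\|\phi\|_2^2 .\label{ims}
\end{equation}
If $\lambda_L$ is the lowest eigenvalue of $H$ restricted to one box, then
\begin{equation}
(L+1)^{-d}\,\PP(\lambda_L\le E)\le N(E)\le C\,\PP(\lambda_L\le E+CL^{-2}).\label{brack}
\end{equation}
The lower bound uses trial states in nonadjacent boxes. The upper bound follows from Eq.~\eqref{ims} and the min-max principle, because $\phi\mapsto(\chi_j\phi)_j$ is an isometry and each box has at most $L^d$ levels.

Now let $n=2\lceil w^{-20}\rceil+1$. In the spectral representation $V_x=\int e^{ikx}dZ(k)$, round $k$ to the nearest point of $(2\pi/n)\mathbb Z^d$. This defines a stationary Gaussian field $V'$ on the torus $\mathbb T$ of side $n$. Its spectrum is the cell average of $S$, and $\EE(V_x-V'_x)^2\le C|x|^2/n^2$. Let $\lambda_0$ be the lowest eigenvalue of $-\Delta+wV'$ on $\mathbb T$. We define $E_c$ as its median.

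Choose $L=\lceil w^{-5}\rceil$. On a box at the origin, $|V-V'|\le w^{10}$ except with probability $CL^de^{-cw^{-10}}$. By Eq.~\eqref{ims}, $\lambda_0$ lies within $CL^{-2}$ below the smallest of the $n^d$ box eigenvalues on $\mathbb T$. Hence
\begin{equation}
w^{80}\,\PP(\lambda_0\le E-Cw^{10})-e^{-w^{-9}}\le N(E)\le C\,\PP(\lambda_0\le E+Cw^{10})+e^{-w^{-9}}.
\end{equation}
We have $\epsilon\ge w^8$, and the relevant action lies between $w^{-c}$ and $w^{-3}$. It therefore suffices to prove (a) and (b) for $\PP(\lambda_0\le E_c-\epsilon)$.

The supremum of $\|\phi^2\|_K$ over $\cE(\phi)\le1$ is the same on $\mathbb T$ and on $\mathbb Z^d$, up to a factor $1+o(1)$. Indeed, the triangle inequality and Eq.~\eqref{ims} reduce it to one box. There the standard deviations of $(\phi^2,V)$ and $(\phi^2,V')$ differ by at most $C\xi^2L/n\to0$.

In Secs.~\ref{sec:typ} and \ref{sec:tail} we work on $\mathbb T$ and drop the prime. We write $V=K^{1/2}\eta$, with $\eta$ a standard Gaussian vector, and $\int_k$ denotes the normalized momentum sum. We use three standard facts~\cite{Ledoux}. A function of $\eta$ with Lipschitz constant $\ell$ deviates from its mean by more than $r$ with probability at most $2e^{-r^2/2\ell^2}$. If $\PP(\Omega)\ge1/3$, then Gaussian isoperimetry and the Cameron--Martin formula give, respectively,
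\begin{equation}
\PP\big(\mathrm{dist}(\eta,\Omega)>r\big)\le e^{-(r-C)_+^2/2},\qquad
\PP(\Omega+\zeta)\ge c\,e^{-\|\zeta\|_2^2/2-2\|\zeta\|_2}.\label{iso}
\end{equation}

\section{The instanton action}\label{sec:act}

We prove Proposition~\ref{p1}. By definition, $1/(2I)=\sup_{\cE(\phi)\le1}\|\phi^2\|_K^2$. If $\cE(\phi),\cE(\phi')\le1$ and $F\ge0$, Cauchy--Schwarz applied to the Fourier convolution gives
\begin{equation}
\int_kF\,|\widehat{\phi\phi'}|^2\le\sup_kF\,\Pi,\qquad
\Pi(k)=\int_q\frac1{\kappa(q)^2\kappa(k-q)^2}\le C\begin{cases}\xi\kappa^{-2},&d=1,\\ \kappa^{-2}\ln(2\xi\kappa),&d=2,\\ \kappa^{-1},&d=3.\end{cases}\label{bub}
\end{equation}
Let $P_\Lambda$ project on momenta $|k|\le\Lambda$, where $\Lambda\xi\ge1$. On both $\mathbb Z^d$ and $\mathbb T$ we obtain
\begin{equation}
\|\phi^2\|_2\le C\xi^{2-d/2},\qquad w\|\phi^2\|_{(\gamma)}\lesssim\sqrt{v_1},\qquad
\|(1-P_\Lambda)\phi^2\|_2\le C\xi^{2-d/2}(\Lambda\xi)^{-1/2}.\label{prod}
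\end{equation}

\emph{The case $\alpha<\min(2,4-d)$.} By Eq.~\eqref{bub}, momenta $|k|>R/\xi$ contribute to $\|\phi^2\|_K^2$ a multiple of $\xi^{4-d-\alpha}$ that vanishes as $R\to\infty$. For $|k|\le R/\xi$, delete the modes of $\phi$ with $|q|>R'/\xi$, where $R'>2R$. Restricting the integral in $\Pi$ to these modes bounds the squared norm of the change by $CR^\alpha R'^{\,d-4}\xi^{4-d-\alpha}$. Thus we may take $\phi_x=\xi^{1-d/2}f(x/\xi)$ with $f$ band limited. For such functions, uniformly at fixed bandwidth,
\begin{equation}
\cE(\phi)\sim\|\nabla f\|_2^2+\|f\|_2^2,\qquad\|\phi^2\|_K^2\sim S_0\,\xi^{4-d-\alpha}\,\||\nabla|^{\alpha/2}f^2\|_2^2 .
\end{equation}
Band-limited functions are dense in $H^1$, and the quartic functional is continuous there by the continuum version of Eq.~\eqref{bub}. This proves the first line of Eq.~\eqref{Iasym}. For $\alpha=2$ and $d\le2$, one such trial function and Eq.~\eqref{prod} determine $I$ up to logarithms.

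\emph{The case $d=3$, $\alpha\ge1$.} Here $S\Pi\le C$ uniformly in $\epsilon$. Hence $I(\epsilon)$ decreases to $I(0)>0$, the infimum over finitely supported $\phi$ at $\epsilon=0$.

\emph{The case $d\le2$, $\alpha>2$.} Put $G_0=\int_k\kappa^{-2}$, which diverges as $1/(2\sqrt\epsilon)$ in $d=1$ and as $\ln(1/\epsilon)/4\pi$ in $d=2$. We must show that $\sup\|\phi^2\|_K^2\sim MG_0$. We use
\[
\|\phi\|_\infty^2\le G_0\cE(\phi),\qquad\|f\|_K^2\le M\|\nabla f\|_2^2,\qquad
\|\nabla(ff')\|_2\le\|f\|_\infty\|\nabla f'\|_2+\|f'\|_\infty\|\nabla f\|_2 .
\]
Split $\phi=\phi_<+\phi_>$ at a fixed small momentum $k_1$. Then $\|\phi_>\|_\infty\le C(k_1)$, and
\begin{equation}
\|\phi_<^2\|_K^2\le4G_0\sup_{|k|\le2k_1}\frac S\omega,\qquad\|\phi_>^2\|_K\le C(k_1),\qquad
\|2\phi_<\phi_>\|_K\le2\sqrt{MG_0\,\cE(\phi_<)\cE(\phi_>)}+C(k_1).
\end{equation}
Since $\cE(\phi_<)+\cE(\phi_>)\le1$, letting $\epsilon\to0$ and then $k_1\to0$ gives the upper bound.

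For the lower bound, fix a finitely supported $\chi$ with $\|\nabla\chi\|_2=1$ and $\|\chi\|_K^2$ arbitrarily close to $M$. Let $\phi_\pm=(G_x/\sqrt{G_0}\pm\chi_x)/\sqrt2$, where $G_x=G(x,0)$. Then $\cE(\phi_\pm)\to1$. Since $G_x-G_0=O(1)$ at fixed $x$, we have $\phi_+^2-\phi_-^2=2\sqrt{G_0}\,[\chi+o(1)]$ in $\ell^2$. One of the two signs therefore has $\|\phi_\pm^2\|_K\ge\sqrt{G_0}\,(\|\chi\|_K-o(1))$. \qed

\section{The typical sample}\label{sec:typ}

We first remove typical disorder to all orders in $w$. Exponential transformations are standard for singular potentials~\cite{HairerLabbe}. Massive correctors estimated through their sensitivity to the noise are standard in stochastic homogenization~\cite{GO}. We combine the two with a continuity argument in the coupling.

\subsection{Two deterministic estimates}

Write $[b]_s=\max_{x\ne y}|b_x-b_y|/|x-y|^s$, with the distance taken on $\mathbb T$. Then
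\begin{equation}
\|bf\|_K\lesssim\|b\|_\infty\|f\|_{(\gamma)}+[b]_\gamma\|f\|_2 .\label{leib}
\end{equation}
For $\gamma=0$ this is trivial. For $0<\gamma\le1$, use $A^\gamma\le(-\Delta)^\gamma+\epsilon^\gamma$ and the representation $(f,(-\Delta)^\gamma f)=\sum_{x,y}j(x-y)(f_x-f_y)^2$, in which $0\le j(x)\le C|x|^{-d-2\gamma}$. The product rule and $\sum_xj(x)|x|^{2\gamma}\lesssim1$ give Eq.~\eqref{leib}.

For a positive function $h$, define $A_h$ by the quadratic form $\sum_{\langle xy\rangle}h_xh_y(f_x-f_y)^2+\epsilon\sum_xh_x^2f_x^2$.

\begin{lemma}\label{l1}
Let $\|h-1\|_\infty\le\theta\le w^c$ and $s,t\in[0,1]$. Put $g=A_h^{-1}(\delta_x-\delta_y)/|x-y|^s$, and let $g_0$ be the same function for $h=1$. Then
\[
\|g_0\|_{(t)}\lesssim\xi^{(2-s-t-d/2)_+},\qquad\|g-g_0\|_{(t)}\lesssim\theta\,\xi^{(2-s-t-d/2)_+}.
\]
\end{lemma}

\begin{proof}
The first bound follows in Fourier space from $|e^{ik(x-y)}-1|\le C|k|^s|x-y|^s$.

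For the second, let $\cD f=(\nabla f,\sqrt\epsilon f)$. Then $A=\cD^*\cD$ and $A_h=\cD^*(1+b)\cD$, with $\|b\|_\infty\le C\theta$. The lattice Green function obeys the standard bounds $|\cD^jG(x)|\lesssim(1+|x|)^{2-d-j}e^{-c|x|/\xi}$ for $j=1,2$. So $\mathcal P=\cD G\cD^*$ has norm $\lesssim1$ on every $\ell^p$, and the inverse in
\[
A_h^{-1}-G=-G\cD^*\,b\,(1+\mathcal Pb)^{-1}\,\cD G
\]
is a convergent Neumann series on $\ell^p$. For $2\le p\le\infty$ we have
\[
\|\cD GA^{t/2}f\|_p\lesssim\xi^{(1-t-d/2+d/p)_+}\|f\|_2,\qquad[G\cD^*F]_s\lesssim\xi^{(1-s-d/p)_+}\|F\|_p .
\]
The first inequality follows from the Hausdorff--Young and H\"older inequalities, since the symbol is bounded by $\kappa^{t-1}$. The second is H\"older's inequality for the difference of two translates of $\cD G$. One uses the $j=1$ bound within distance $2|x-y|$ of $x$, and the $j=2$ bound outside.

Choose $d/p=\min(1-s,d/2)$. The two exponents then add to $(2-s-t-d/2)_+$. This bounds $[(A_h^{-1}-G)A^{t/2}f]_s$, and the claim follows by duality.
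\end{proof}

\subsection{The corrector}

Let $U$ solve
\begin{equation}
\epsilon U_x+\sum_{y\sim x}\big(e^{U_x-U_y}-1\big)=wV_x .\label{hj}
\end{equation}
The Jacobian of the left side is strictly diagonally dominant, and the maximum principle gives $\epsilon\|U\|_\infty\le w\|V\|_\infty$. The left side is thus a proper local diffeomorphism of $\mathbb R^{\mathbb T}$, so $U$ exists, is unique, and is smooth in $wV$. Put
\begin{equation}
h=e^{U_0-U},\qquad u=GV,\qquad\nu=w\,\xi^{(2-2\gamma-d/2)_+},\qquad\theta_0=w^{-2\delta}\sqrt v,\qquad\theta_1=w^{-\delta}\nu .
\end{equation}
We will use the identity
\begin{equation}
w\nu\,\xi^{2-d/2}=\max(\sqrt{v_2},v_1)\le\sqrt v .\label{nu}
\end{equation}

\begin{lemma}\label{l2}
With probability tending to one,
\[
\Psi\equiv\max\left\{\frac{[U]_0}{\theta_0},\ \frac{[U]_\gamma}{\theta_1},\ \frac{[U-wu]_\gamma}{\theta_0\theta_1}\right\}\le1 .
\]
\end{lemma}

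\begin{proof}
Replace the coupling $w$ by $w'\in[0,w]$ in Eq.~\eqref{hj} and in $U-wu$, keeping $\epsilon,\theta_0,\theta_1$ fixed. Write $\Psi=\max_i|\Psi_i|$, where the $\Psi_i$ are the $O(n^{2d})$ normalized differences.

Differentiating Eq.~\eqref{hj} gives $A_h\dot U=w'h^2\dot V$. Hence the $\eta$-gradient of $(U_x-U_y)/|x-y|^s$ has norm $w'\|h^2g\|_K$. For $U-w'u$ in place of $U$, the norm is $w'\|(h^2-1)g+g-g_0\|_K$.

On $\{\Psi\le2\}$ we have $\|h^2-1\|_\infty\le C\theta_0$ and $[h^2]_\gamma\le C\theta_1$. By Eq.~\eqref{leib}, Lemma~\ref{l1} and Eq.~\eqref{nu}, the gradients for the three families are $\lesssim$
\[
\sqrt{v_1}+w^{-\delta}\sqrt v,\qquad\nu+\theta_1\sqrt{v_1},\qquad\theta_0\nu+\theta_1\sqrt{v_1},
\]
respectively. Dividing by $\theta_0$, $\theta_1$ and $\theta_0\theta_1$ gives $\|\nabla_\eta\Psi_i\|_2\lesssim w^\delta$ on $\{\Psi\le2\}$.

Let $\chi$ be a Lipschitz cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The functions $\Psi_i\chi(\Psi)$ and $\min(\Psi,2)$ then have global Lipschitz constants $\lesssim w^\delta$. Moreover $\EE\,\Psi_i\chi(\Psi)=0$, because $\Psi$ is translation invariant and $\Psi_i$ is the difference of a stationary field at two sites. Concentration and a union bound give $\PP(\frac12<\Psi\le1)\to0$, uniformly in $w'$.

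Since $\min(\Psi,2)$ also concentrates about its mean, that mean cannot equal $3/4$ when $w$ is small. It is continuous in $w'$ and vanishes at $w'=0$. It is therefore below $3/4$ at $w'=w$, and concentration completes the proof.
\end{proof}

For any positive $h$, summation by parts gives
\begin{equation}
(h\phi,Hh\phi)=\sum_{\langle xy\rangle}h_xh_y(\phi_x-\phi_y)^2+\sum_xh_x(Hh)_x\,\phi_x^2 .\label{gs}
\end{equation}
For our $h$, Eq.~\eqref{hj} says that $Hh=\epsilon Uh$. Thus $\epsilon\min U\le\lambda_0\le\epsilon\max U$, and on $\{\Psi\le1\}$ we get $\epsilon U_x=\lambda_0+O(\epsilon\theta_0)$.

Now let $\eta=\eta_0+\zeta$, where $\Psi(\eta_0)\le1$ and $\zeta$ is arbitrary. Build $h$ from $\eta_0$ and put $V_\zeta=K^{1/2}\zeta$. For every $\phi$ with $\cE(\phi)=1$,
\begin{equation}
\big(h\phi,\,[H(\eta)-\lambda_0(\eta_0)+\epsilon]\,h\phi\big)=1+O(\theta_0)+w\,(V_\zeta,h^2\phi^2).\label{key}
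\end{equation}
Define $\Omega_+=\{\Psi\le1,\ \lambda_0\ge E_c\}$ and $\Omega_-=\{\Psi\le1,\ \lambda_0\le E_c\}$. Both have probability at least $\frac12-o(1)$. If $\eta_0\in\Omega_+$ and the right side of Eq.~\eqref{key} is positive for all $\phi$, then $\lambda_0(\eta)>E_c-\epsilon$. If $\eta_0\in\Omega_-$ and it is negative for some $\phi$, then $\lambda_0(\eta)<E_c-\epsilon$.

\section{The tail}\label{sec:tail}

We now prove Theorem~\ref{t1}. Below, $\tau>0$ is small and is sent to zero after $w$.

\subsection{Single scattering}

In case (a), Eqs.~\eqref{leib}, \eqref{prod} and \eqref{nu} give, on $\{\Psi\le1\}$ and for $\cE(\phi)=1$,
\begin{equation}
w\|(h^2-1)\phi^2\|_K\lesssim\theta_0\sqrt{v_1}+w^{-\delta}\max(\sqrt{v_2},v_1)\le w^\delta\sqrt{v_1}.
\end{equation}
This is negligible compared with $\sup_\phi w\|\phi^2\|_K\sim(2B_1)^{-1/2}$. So for $\|\zeta\|_2=O(\sqrt{B_1})$ we may set $h=1$ on the right side of Eq.~\eqref{key}.

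That side is then positive for all $\phi$ whenever $\|\zeta\|_2\le(1-\tau)\sqrt{2B_1}$. Isoperimetry for $\Omega_+$ gives $\PP(\lambda_0\le E_c-\epsilon)\le e^{-[(1-\tau)^2-o(1)]B_1}$.

Conversely, take a maximizing $\phi$ and $\zeta=-(1+\tau)\sqrt{2B_1}\,K^{1/2}\phi^2/\|\phi^2\|_K$. Then $\lambda_0<E_c-\epsilon$ on $\Omega_-+\zeta$. By Eq.~\eqref{iso}, this set has probability at least $e^{-[(1+\tau)^2+o(1)]B_1}$. This proves (a).

\subsection{Double scattering}

In case (b) we have $2\gamma>2-d/2$ and $\nu=w$, and $v_1/v_2$ is a positive power of $w$. Define
\begin{equation}
\Lambda=w^{-4\delta}/\xi,\qquad W=w^2P_\Lambda(uV-\EE\,uV),\qquad Z=\sup_{\cE(\phi)\le1}|(\phi^2,W)| .
\end{equation}
We first find the tail of $Z$, and then show that it governs Eq.~\eqref{key}.

\emph{Step 1: a fixed test function.} Let $\rho=P_\Lambda\rho$ with $\|\rho\|_2\le C\xi^{2-d/2}$. Then $X_\rho=(\rho,W)$ is the centered quadratic form in $\eta$ whose matrix $T$ is the symmetric part of $w^2K^{1/2}\rho\,GK^{1/2}$.

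Band limitation gives $\|\rho\|_\infty\le C\Lambda^{d/2}\|\rho\|_2$ and $[\rho]_\gamma\le C\Lambda^{\gamma+d/2}\|\rho\|_2$. Also $\|GK^{1/2}\zeta\|_{(t)}\le C\xi^{2-\gamma-t}\|\zeta\|_2$ for $t=0,\gamma$. Equation~\eqref{leib} therefore yields
\begin{equation}
\|T\|\lesssim w^{-10\delta}v_1,\qquad\text{so that}\qquad B_2\|T\|\to0 .\label{T}
\end{equation}
The variance is $2\operatorname{tr}T^2=w^4\int_q|\hat\rho(q)|^2\,\Sigma(q)$, where
\begin{equation}
\Sigma(q)=\frac12\int_kS(k)S(k+q)\big[\kappa(k)^{-2}+\kappa(k+q)^{-2}\big]^2 .
\end{equation}
Let $|q|\le\Lambda$. The region $|k|\le2\Lambda$ contributes $\lesssim\Lambda^{2\gamma}\xi^{4-d-2\gamma}\to0$. Elsewhere the integrand is dominated by the integrable function $C|k|^{4\gamma-4}$, and it converges almost everywhere. Hence $\Sigma(q)\to\sigma^2$ uniformly.

By Eq.~\eqref{prod} and Proposition~\ref{p1} with $S=1$, the largest variance of $X_\rho$ over $\rho=P_\Lambda\phi^2$, $\cE(\phi)\le1$, is asymptotic to $1/(2B_2)$. For $|t|\le CB_2$, Eq.~\eqref{T} gives
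\begin{equation}
\ln\EE\,e^{tX_\rho}=-\tfrac12\operatorname{tr}[\ln(1-2tT)+2tT]=\tfrac12t^2\operatorname{Var}X_\rho\,(1+o(1)).
\end{equation}
For fixed $r>0$, Chernoff's bound gives, uniformly in $\phi$,
\begin{equation}
\PP(|X_\rho|\ge r)\le e^{-[r^2-o(1)]B_2}.\label{fixed}
\end{equation}
For a maximizing $\phi$, the G\"artner--Ellis theorem~\cite{DZ} gives $\PP(X_\rho\ge r)\ge e^{-[r^2+o(1)]B_2}$.

\emph{Step 2: all test functions.} Apply the Chernoff bound to a multiple of $P_\Lambda\delta_x$, whose norm is at most $C\Lambda^{d/2}$. A union bound gives $\|W\|_\infty\le C\epsilon w^{-6\delta}$ except with probability $e^{-4B_2}$.

By Eq.~\eqref{ims}, at the cost of a factor $1+o(1)$ in $Z$ we may restrict $\phi$ to one of at most $n^d$ boxes of side $\lceil\xi w^{-\delta}\rceil$. In such a box, discarding the Dirichlet modes with eigenvalue above $\epsilon w^{-14\delta}$ changes $\phi$ by at most $\xi w^{7\delta}$ in $\ell^2$. At most $Cw^{-24\delta}$ modes remain. So the set $\{\cE(\phi)\le1\}$ has an $\ell^2$ net of mesh $2\xi w^{7\delta}$ with at most $\exp(w^{-25\delta})=e^{o(B_2)}$ points.

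Since $\|\phi\|_2\le\xi$, moving to the nearest net point changes $(\phi^2,W)$ by $O(w^\delta)$. Equation~\eqref{fixed} and a union bound now give
\begin{equation}
\PP(Z\ge r)\le e^{-[r^2-o(1)]B_2},\qquad0<r<2 .\label{Z}
\end{equation}

\emph{Step 3: comparison with the Hamiltonian.} Shrink $\Omega_\pm$ by also requiring $Z\le\tau$ and $\|u\|_\infty\le w^{-\delta}\xi^{2-\gamma-d/2}$. By Eq.~\eqref{Z} and $\EE u_x^2\lesssim\xi^{4-2\gamma-d}$, both events keep probability above $1/3$. We claim that
\begin{equation}
w\,(V_\zeta,h^2\phi^2)=-\big(\phi^2,\,W(\eta_0+\zeta)-W(\eta_0)\big)+o(1),\label{cmp}
\end{equation}
uniformly for $\eta_0\in\Omega_\pm$, $\|\zeta\|_2\le3\sqrt{B_2}$ and $\cE(\phi)=1$.

Here $h,u,V$ refer to $\eta_0$, and we put $\rho=P_\Lambda\phi^2$. A term $(V_\zeta,f)$ is $o(1)$ if $\|f\|_K=o(\sqrt{v_2})$. The bounds in Lemma~\ref{l2} imply $[h^2+2wu]_\gamma\le C\theta_0\theta_1$, and we have $\|h^2+2wu\|_\infty\le C$. Equations~\eqref{leib} and \eqref{prod} give
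\begin{equation}
w\|h^2(\phi^2-\rho)\|_K\lesssim\sqrt{v_1}+w^\delta\sqrt{v_2},\qquad
w\|(h^2+2wu)\rho\|_K\lesssim\sqrt{v_1}+w^{-\delta}\theta_0\sqrt{v_2}.
\end{equation}
The left side of Eq.~\eqref{cmp} is therefore $-2w^2(V_\zeta,\rho u)+o(1)$. On the other hand,
\begin{equation}
X_\rho(\eta_0+\zeta)-X_\rho(\eta_0)=w^2\big(V_\zeta,\,\rho u+G(\rho V)\big)+(\zeta,T\zeta),
\end{equation}
and the last term is $o(1)$ by Eq.~\eqref{T}. Since $V=Au$, we have $G(\rho V)-\rho u=Gf$ with
\[
f_x=\sum_{y\sim x}(\rho_y-\rho_x)(u_x+u_y)-u_x(\Delta\rho)_x .
\]
The sum is a lattice divergence. Hence
\begin{equation}
w^2\|Gf\|_K\le Cw^2\|u\|_\infty\big(\xi^{1-\gamma}\Lambda+\xi^{2-\gamma}\Lambda^2\big)\|\rho\|_2\le Cw^{-9\delta}\xi^{2-2\gamma-d/2}\sqrt{v_2}=o(\sqrt{v_2}),
\end{equation}
because $2\gamma>2-d/2$. This proves Eq.~\eqref{cmp}.

By isoperimetry, $\eta$ lies within distance $3\sqrt{B_2}$ of $\Omega_+$ except with probability $e^{-4B_2}$, and likewise for $\Omega_-$. Inserting Eq.~\eqref{cmp} into Eq.~\eqref{key} gives, with $\rho$ the maximizer of Step 1,
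\begin{equation}
\PP(X_\rho\ge1+2\tau)-e^{-4B_2}\le\PP(\lambda_0\le E_c-\epsilon)\le\PP(Z\ge1-2\tau)+e^{-4B_2}.
\end{equation}
Steps 1 and 2 now prove (b).

\subsection{Position of the band edge}

Let $\beta<2$. The constant trial state gives $\lambda_0\le w\bar V$, where the bar is the average over $\mathbb T$. Thus $E_c\le0$. Writing $V=Au$ gives
\[
w|(V,\phi^2)|\le Cw\,(\xi\|\nabla u\|_\infty+\|u\|_\infty)\,\cE(\phi).
\]
With probability tending to one, Gaussian union bounds show that the coefficient is $\lesssim w\xi+\sqrt{v_1}\to0$. Hence $E_c=o(\epsilon)$.

If $\alpha>2-d/2$, apply Lemma~\ref{l2} with any $\beta\in(2,\beta_c)$. Averaging Eq.~\eqref{hj} gives
\[
\epsilon\bar U=w\bar V-2n^{-d}\sum_{\langle xy\rangle}[\cosh(U_x-U_y)-1].
\]
On $\{\Psi\le1\}$ we have $\epsilon\bar U=\lambda_0+o(w^2)$ and $\nabla U=w\nabla u+o(w)$, with $\nabla U$ uniformly small. The variable $n^{-d}\|\nabla u\|_2^2$ has mean tending to $\mu$ and vanishing variance, and $\bar V$ is of order $n^{-d/2}$. So $\lambda_0/w^2\to-\mu$ in probability, which proves (c). \qed

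\section{The one-dimensional crossover}

We prove Theorem~\ref{t2}, working on $\mathbb Z$. Use Eq.~\eqref{brack} with $L=\lceil R/w\rceil$, and let $R\to\infty$ after $w\to0$. By Theorem~\ref{t1}(c), the energy is $E=-(\mu+z+o(1))w^2$, and Eq.~\eqref{brack} changes $z$ by $O(R^{-2})$.

\subsection{Reduction to a quadratic form}

Write $V=\nabla^*F$, where $F$ is a stationary Gaussian field on bonds with spectrum $m=S/\omega$. In this section $u$ denotes the primitive of $F$ with $u_0=0$, so that $-\Delta u=V$. Since $m(k)\to0$ as $k\to0$,
\[
\EE u_x^2=\int_km\,\frac{|e^{ikx}-1|^2}\omega=o(L),\qquad|x|\le L+1 .
\]
For any fixed $\tau>0$, the event $w\max|u|>\tau$ thus has probability smaller than $e^{-B/w}$ for every $B$, once $w$ is small.

Off this event, take $h=e^{-wu}$ in Eq.~\eqref{gs}. Then $h=1+O(\tau)$ and
\[
\frac{(Hh)_x}{h_x}=-\sum_{y\sim x}\big[e^{w(u_x-u_y)}-1-w(u_x-u_y)\big]=-\frac{w^2}2\,(1+O(\tau))\sum_{y\sim x}(u_x-u_y)^2 .
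\]
Put $\phi_x=f(wx)$, interpolating linearly. Up to factors $1+O(\tau)$, the event $\lambda_L\le E$ says that some nonzero $f\in H^1_0(0,R)$ satisfies
\begin{equation}
wX_f\ge Q(f),\qquad X_f=\sum_xF_x^2f(wx)^2,\qquad Q(f)=\int\big[f'^2+(\mu+z)f^2\big].
\end{equation}
The set $\{Q(f)=1\}$ is precompact in the uniform norm. Also $\PP(w\sum_xF_x^2>B)\le e^{-cB/w}$ for large $B$. A finite net therefore reduces the upper bound to finitely many fixed $f$, and the lower bound needs only one $f$.

For fixed $f$, write $X_f=\sum_ia_ig_i^2$, with independent standard Gaussians $g_i$ and $a_1\ge a_2\ge\dots\ge0$. The $a_i$ are the eigenvalues of $|f|\,m\,|f|$, where $m$ acts by convolution. The commutator of $|f|$ and $m$ has Hilbert--Schmidt norm $o(w^{-1/2})$. This gives the Kac--Murdock--Szeg\H{o} limits $w\sum_ia_i^j\to\int f^{2j}dx\int_km^j$ for every $j\ge1$. Together with $a_1\le M\|f\|_\infty^2$, they imply $a_1\to M\|f\|_\infty^2$. Summing the series of the logarithm,
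\begin{equation}
w\ln\EE\,e^{tX_f}\to\Gamma(t)=\int\big[\cL(tf^2)+\mu tf^2\big],\qquad0\le t<t_f=\frac1{2M\|f\|_\infty^2}.
\end{equation}
As for Toeplitz forms~\cite{BGR}, it follows that
\begin{equation}
-w\ln\PP\big(wX_f\ge Q(f)\big)\to\Phi(f)=\sup_{0\le t<t_f}\int\big[t(f'^2+zf^2)-\cL(tf^2)\big].
\end{equation}
One direction is Chernoff's bound. If the supremum is attained in the interior, the other is the G\"artner--Ellis bound. Otherwise $\Gamma'(t)<Q$ for all $t<t_f$. In that case we require $w\sum_{i\ge2}a_ig_i^2\ge\Gamma'(t)$ and, independently, $wa_1g_1^2\ge Q-\Gamma'(t)$. The total rate is
\[
t\Gamma'(t)-\Gamma(t)+t_f\,[Q-\Gamma'(t)]\le\Phi(f)+(t_f-t)\,Q,
\]
and we let $t\uparrow t_f$.

\subsection{Solution of the variational problem}

The ratio $\cL(t)/t$ increases from zero. Let $t_0=\sup\{t<1/(2M):\cL(t)<zt\}$. Since $\Phi$ is unchanged by multiplying $f$ by a constant, we may normalize $\max f^2=t_0$ and let $t\uparrow1$. This gives
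\begin{equation}
\Phi(f)\ge\int\big[f'^2+zf^2-\cL(f^2)\big]\ge2\int|f'|\sqrt{zf^2-\cL(f^2)}\ge4\int_0^{\sqrt{t_0}}\sqrt{za^2-\cL(a^2)}\,da=J(z).\label{bog}
\end{equation}

For the reverse inequality, take the even function that decreases strictly from $f(0)=\sqrt{t_0}$ according to $f'^2=zf^2-\cL(f^2)$. It saturates the last two inequalities in Eq.~\eqref{bog}, and it solves $f''=zf-f\cL'(f^2)$ for $x\ne0$. The expression maximized in $\Phi(f)$ is concave in $t$, and its left derivative at $t=1$ is
\[
\int_{x\ne0}(f'^2+ff'')=2f(0)\,|f'(0^+)|\ge0 .
\]
If $t_0<1/(2M)$, then $f'(0)=0$ and this derivative vanishes. If $t_0=1/(2M)$, then $t=1$ is the endpoint $t_f$. In both cases $\Phi(f)=J(z)$.

The function $f$ decays exponentially, so cutting it off to an interval of length $R$ changes $\Phi$ by an amount that vanishes as $R\to\infty$. Finally, the $O(\tau)$ and $O(R^{-2})$ errors above only rescale $f'^2$ and shift $z$, and the resulting value of Eq.~\eqref{bog} is continuous in both coefficients. Letting $\tau\to0$ and $R\to\infty$ completes the proof. \qed

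\end{document}
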